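\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Reg}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Anisotropic $L^p$ Minkowski inequality]
{Green's identity and the anisotropic $L^p$ Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp inequality of Xia and Yin between the
anisotropic $p$-capacity of a smooth bounded domain in $\R^n$ and the $L^p$
norm of its anisotropic mean curvature, including the equality case. A weighted
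gradient of the capacitary potential is a subsolution of the linearized
equation, and the inequality follows from one application of Green's identity.
No monotonicity formula and no asymptotic expansion at infinity is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among convex bodies in $\R^n$ of given surface area, balls have the least total
mean curvature. This is Minkowski's inequality. Guan-Li \cite{GL} extended it to
star-shaped mean convex domains by inverse mean curvature flow, and Xia
\cite{Xia} proved the anisotropic counterpart of their result. Following the
work of Fogagnolo-Mazzieri-Pinamonti \cite{FMP} on convex domains,
Agostiniani-Fogagnolo-Mazzieri \cite{AFM} found an $L^p$ version that holds for
every smooth bounded domain, with the $p$-capacity in place of the area. In
$\R^3$, the Euclidean inequality between area and total absolute mean curvature
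has very recently been proved for all closed embedded surfaces
\cite{FM,LL,LW}.

Our subject is the anisotropic $L^p$ inequality. Let $F$ be a Minkowski norm on
$\R^n$, let $\W$ be its unit Wulff ball, and put $\kappa=n|\W|$. For a bounded
domain $\Omega$ with smooth boundary, let $\nu$ be the outward unit normal,
$H_F$ the anisotropic mean curvature, and
\[
\Capa_{F,p}(\Omega)=\inf\Big\{\int_{\R^n}F^p(\nabla\varphi)\,dx:\
\varphi\in C_c^\infty(\R^n),\ \varphi\ge1\text{ on }\Omega\Big\}.
\]
The following is the main theorem of Xia-Yin \cite[Theorem 1.1]{XY}.

\begin{theorem}\label{main}
Let $n\ge3$ and $1<p<n$. Every bounded domain $\Omega\subset\R^n$ with smooth
boundary satisfies
\begin{equation}\label{mink}
\frac1\kappa\int_{\partial\Omega}\Big|\frac{H_F}{n-1}\Big|^pF(\nu)\,d\sigma\ge
\Big[\Big(\frac{p-1}{n-p}\Big)^{p-1}\frac{\Capa_{F,p}(\Omega)}{\kappa}\Big]^{\frac{n-p-1}{n-p}},
\end{equation}
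and Wulff balls are exactly the domains for which equality holds.
\end{theorem}

The choice $p=n-1$ gives the anisotropic Willmore inequality. Throughout, we
define $a$, $h$ and $R>0$ by
\begin{equation}\label{notation}
a=\frac{p-1}{n-p},\qquad h=\frac{H_F}{n-1},\qquad
\Capa_{F,p}(\Omega)=a^{1-p}\kappa R^{n-p},
\end{equation}
so that \eqref{mink} reads
$\int_{\partial\Omega}|h|^pF(\nu)\,d\sigma\ge\kappa R^{n-p-1}$. With small
changes, our argument also gives the two-parameter form of the inequality
\cite[Theorem 5.4]{XY}, where the exponent $\alpha$ below is written $q(p-1)$.

\begin{theorem}\label{general}
In the setting of Theorem \ref{main}, let $\alpha\ge p-1+\frac{n-p}{n-1}$. Then
\[
\int_{\partial\Omega}|h|^\alpha F(\nu)\,d\sigma\ge\kappa R^{n-1-\alpha},
\]
with equality exactly for Wulff balls.
\end{theorem}

The proofs in \cite{AFM,XY} study an integral over the level sets of the
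capacitary potential $u$. They use a Kato-type identity, two monotonicity
formulas with a separate cut-off computation for each, and the expansion of $u$
and $\nabla u$ at infinity. In the isotropic case, Benatti-Fogagnolo-Mazzieri
\cite{BFM} replaced the expansion by the isocapacitary inequality. For this they
proved monotonicity across critical levels, using the Sobolev regularity of
$|\nabla u|^{p-1}$; see also \cite{BPP}. For the Euclidean norm and $p=2$,
Cederbaum-Miehe \cite{CM} replaced monotonicity by a divergence inequality,
while keeping the expansion.

The proof given here has three steps. Put $P=F(\nabla u^{-a})$.
\begin{enumerate}
\item The function $w=uP$ is a subsolution of the equation linearized at $u$.
It vanishes on the critical set of $u$ and at infinity, so a single convex
truncation of $w$ removes both.
\item Green's identity, applied to $w$ and a concave function of $u$, bounds
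an average of $P$ over the exterior of $\Omega$ by $\int|h|^pF(\nu)\,d\sigma$.
\item Jensen's inequality and the Wulff inequality bound the same average from
below.
\end{enumerate}
Apart from the Wulff inequality, we quote only the standard existence and
regularity theory for equations of $p$-Laplace type.

Several ingredients come from earlier work. That powers of the gradient are
subsolutions is a classical principle \cite{SW,Uh}, and $P$ is a power of the
usual $P$-function for exterior problems \cite{GS}. The sum of squares in
Lemma \ref{sub} is, up to a weight, the one in the divergence formulas of
\cite{FMP,AFM,XY}, although we reach it more directly. For $p=2$, the vector
fields of \cite{CM} are those of Green's identity with an affine function of
$u$. The idea of using the isocapacitary inequality at infinity is due to
\cite{BFM}. Our contribution is the compactly supported subsolution together
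with the strictly concave test function \eqref{eta}. They reduce the argument
to one integration by parts, whose only boundary term lies on $\partial\Omega$.

Section \ref{s2} fixes notation and computes the linearized operator on
$F(\nabla u)$. Section \ref{s3} treats the potential and carries out step (3).
Steps (1) and (2) occupy Section \ref{s4}, and the theorems are proved in
Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Minkowski norm and Wulff shape}
A Minkowski norm is a norm $F\in C^\infty(\R^n\setminus\{0\})$ such that
$D^2(F^2)$ is positive definite away from $0$. For $\xi\ne0$ we then have
$\ip{DF(\xi)}{\xi}=F(\xi)$, and $D^2F(\xi)$ is positive semidefinite with
kernel $\R\xi$. Let $F^o$ be the dual norm. The Wulff balls are the sets
$\W_r(x_0)=\{x:F^o(x-x_0)<r\}$, and $\W=\W_1(0)$. Recall that
$F^o(DF(\xi))=F(DF^o(x))=1$ and $DF(DF^o(x))=x/F^o(x)$.

For a bounded set $E$ of finite perimeter, put
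$|\partial E|_F=\int_{\partial^*E}F(\nu)\,d\sigma$. The Wulff inequality
\cite[Theorem 20.8]{Mag} states that
\begin{equation}\label{wulff}
|\partial E|_F\ge\kappa r^{n-1}\qquad\text{if }|E|=|\W|r^n,
\end{equation}
and it is an equality for Wulff balls.

\subsection{Anisotropic curvature}
On a hypersurface with unit normal $\nu$, let $\nu_F=DF(\nu)$. The endomorphism
$d\nu_F=D^2F(\nu)\,d\nu$ of the tangent space is the product of a positive
definite symmetric map and a symmetric map. It is therefore diagonalizable, with
real eigenvalues $k_1,\dots,k_{n-1}$. By definition, $H_F=\sum_ik_i$.

\subsection{Anisotropic $p$-Laplacian and its linearization}
Let $u$ be a smooth function with $\nabla u\ne0$, and write
\[
g=F(\nabla u),\qquad N=DF(\nabla u),\qquad B=D^2F(\nabla u),\qquad Y=g^{p-1}N.
\]
The anisotropic $p$-Laplace equation is $\dv Y=0$. Its linearization is
\[
Lf=\dv(A\nabla f),\qquad
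A=D^2\big(\tfrac1pF^p\big)(\nabla u)=g^{p-1}B+(p-1)g^{p-2}N\otimes N.
\]
The matrix $A$ is symmetric and positive definite, and $A\nabla u=(p-1)Y$. We
orient the level sets of $u$ by $\nu=-\nabla u/|\nabla u|$, so that $\nu_F=-N$.

\begin{proposition}\label{ident}
If $\dv Y=0$, then for every smooth function $\eta$ of one variable,
\begin{gather}
L(\eta(u))=(p-1)\eta''(u)g^p,\qquad (p-1)\ip N{\nabla g}=gH_F,\label{first}\\
Lg=g^{p-1}\sum_ik_i^2+(p-1)g^{p-2}\ip{B\nabla g}{\nabla g}.\label{Lg}
\end{gather}
\end{proposition}

\begin{proof}
The first identity follows from $A\nabla u=(p-1)Y$ and $\ip Y{\nabla u}=g^p$.
The Jacobian $DN=B\nabla^2u$ maps $\R^n$ into $(\nabla u)^\perp$, and on that
subspace it equals $-d\nu_F$. Its eigenvalues are thus $-k_1,\dots,-k_{n-1},0$.
In particular $\dv N=-H_F$, and expanding $\dv(g^{p-1}N)=0$ gives the second
identity.

Since $\nabla g=(\nabla^2u)N$ and $DY=A\nabla^2u$, we have $A\nabla g=(DY)N$.
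Using $\dv Y=0$ and summing over repeated indices,
\[
Lg=\partial_i(N^j\partial_jY^i)=\partial_iN^j\,\partial_jY^i
=g^{p-1}\tr\big((DN)^2\big)+(p-1)g^{p-2}\ip{(DN)N}{\nabla g}.
\]
This is \eqref{Lg}, because $(DN)N=B\nabla g$.
\end{proof}

\section{Anisotropic $p$-capacitary potential}\label{s3}

Let $U$ be the unbounded component of $\R^n\setminus\overline\Omega$. Its
boundary $\Sigma$ is a union of components of $\partial\Omega$. Let $D^{1,p}$ be
the space of $\varphi\in L^{np/(n-p)}(\R^n)$ with $\nabla\varphi\in L^p(\R^n)$.
We use the following standard facts, with the convention $Y=0$ where
$\nabla u=0$.

\begin{theorem}[Existence and regularity]\label{standard}
There is a function $u\in D^{1,p}$, equal to $1$ outside $U$, with the following
properties.
\begin{enumerate}
\item[(a)] $\int g^p\,dx=\Capa_{F,p}(\Omega)$, and
$\int\ip Y{\nabla\varphi}\,dx=0$ for all $\varphi\in D^{1,p}$ that vanish
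outside $U$.
\item[(b)] $u\in C^1(\overline U)$ and $0<u<1$ in $U$. The set
$\Reg=\{x\in\overline U:\nabla u(x)\ne0\}$ contains $\Sigma$, and $u$ is smooth
on $\Reg$.
\item[(c)] For some constant $C$ and all large $|x|$,
\[
C^{-1}|x|^{-1/a}\le u\le C|x|^{-1/a},\qquad |\nabla u|\le C|x|^{-1-1/a}.
\]
\end{enumerate}
\end{theorem}

We recall where these facts come from. The function $u$ minimizes the energy in
$D^{1,p}$ subject to $u\ge1$ on $\Omega$, which gives (a). The eigenvalues of
$D^2(F^p)(\xi)$ are comparable to $|\xi|^{p-2}$. Hence the comparison principle
and Harnack's inequality \cite{HKM} apply, as do the interior and boundary
$C^{1,\theta}$ estimates \cite{DB,To,Li}. Schauder theory gives smoothness on
$\Reg$. The functions $F^o(x-y)^{-1/a}$ are solutions for $x\ne y$. Used as
barriers in a Wulff annulus in $U$ touching $\Sigma$, they give $\nabla u\ne0$
on $\Sigma$. Used as barriers near infinity, they give the bounds on $u$ in (c).
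The bound on $\nabla u$ is then the interior estimate
$|\nabla u(x)|\le C|x|^{-1}\sup_{B(x,|x|/2)}u$.

The second assertion of the next proposition is the classical isocapacitary
inequality (see \cite[Chapter 2]{Maz}) for a superlevel set of $u$. We include
its proof.

\begin{proposition}\label{distr}
For $0<t<1$,
\[
\int_{\{u<t\}}g^p\,dx=t\Capa_{F,p}(\Omega),\qquad
|\{u\ge t\}|\le|\W|R^nt^{-na}.
\]
\end{proposition}

\begin{proof}
For the identity, take $\varphi=\min(u,t)-tu$ in (a). For the inequality, define
$r(s)$ by $|\{u\ge s\}|=|\W|r(s)^n$. By \eqref{wulff}, the co-area formula and
H\"older's inequality,
\[
\kappa t\le\int_{\{u<t\}}r(u)^{1-n}g\,dx
\le\big(t\Capa_{F,p}(\Omega)\big)^{\frac1p}
\Big(\int_{\{u<t\}}r(u)^{-n-\frac1a}\,dx\Big)^{\frac{p-1}p}.
\]
On $\{u<t\}$ we have $r(u)\ge r(t)$. For $\rho\ge r(t)$, the set
$\{u<t,\ r(u)\le\rho\}$ has measure at most $|\W|(\rho^n-r(t)^n)$. So the last
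integral is at most
$\kappa\int_{r(t)}^\infty\rho^{-1-1/a}d\rho=\kappa a\,r(t)^{-1/a}$. By
\eqref{notation}, this gives $r(t)\le Rt^{-a}$.
\end{proof}

For $0<\gamma<1$, define on $\overline U$
\[
P=F(\nabla u^{-a})=au^{-a-1}g,\qquad
dm_\gamma=\frac{\gamma u^{\gamma-1}g^p}{\Capa_{F,p}(\Omega)}\,dx.
\]
The function $P$ is continuous, is positive exactly on $\Reg$, and is bounded by
(c). The first part of Proposition \ref{distr} says that $u$ pushes $g^p\,dx$
forward to $\Capa_{F,p}(\Omega)\,dt$ on $(0,1)$. Hence $m_\gamma$ is a
probability measure, and it is concentrated on $\Reg$.

\begin{lemma}\label{lower}
For every $\beta>0$,
\[
\int P^\beta\,dm_\gamma\ge\Big(1+\frac\gamma{na}\Big)^{-\beta/p}R^{-\beta}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{distr},
\[
\int_{\R^n}u^{na+\gamma}\,dx=(na+\gamma)\int_0^1t^{na+\gamma-1}|\{u\ge t\}|\,dt
\le\frac{na+\gamma}\gamma|\W|R^n.
\]
Since $p(a+1)-1=na$ and $a^p\Capa_{F,p}(\Omega)=na|\W|R^{n-p}$, it follows that
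\[
\int P^{-p}\,dm_\gamma=\frac{\gamma}{na|\W|R^{n-p}}\int_{\Reg}u^{na+\gamma}\,dx
\le\Big(1+\frac\gamma{na}\Big)R^p.
\]
Now apply Jensen's inequality to the convex function $s\mapsto s^{-\beta/p}$.
\end{proof}

\section{A subsolution and Green's identity}\label{s4}

Put $w=uP=au^{-a}g$.

\begin{lemma}\label{sub}
On $\Reg$,
\begin{equation}\label{Lw}
Lw=wg^{p-2}\Big[\sum_i\Big(k_i-\frac{ag}u\Big)^2
+(p-1)\frac{\ip{B\nabla g}{\nabla g}}g\Big]\ge0.
\end{equation}
On $\Sigma$ we have $w=P=ag$ and $g^{-1}\ip N{\nabla w}=(1+a)h-aP$.
\end{lemma}

\begin{proof}
Let $\phi(t)=at^{-a}$, so that $w=\phi(u)g$. By the product rule and
\eqref{first},
\[
Lw=\phi Lg+2\phi'g^pH_F+(p-1)\phi''g^{p+1}.
\]
Since $(p-1)(1+a)=(n-1)a$, we have
\[
\phi'=-\frac au\,\phi,\qquad(p-1)\phi''=(n-1)\frac{a^2}{u^2}\,\phi .
\]
Inserting \eqref{Lg} gives \eqref{Lw}. On $\Sigma$, where $u=1$, \eqref{first}
gives $g^{-1}\ip N{\nabla w}=\frac a{p-1}H_F-a^2g=(1+a)h-aP$.
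\end{proof}

\begin{lemma}\label{green}
Let $\eta\ge0$ be smooth and concave on $(0,1]$. Then
\begin{multline}\label{G}
\frac1{p-1}\int_{\Reg}\eta(u)Lw\,dx-\int_U\eta''(u)\,wg^p\,dx\\
\le\int_\Sigma\Big(\eta(1)\frac{\ip N{\nabla w}}g-\eta'(1)w\Big)g^{p-1}F(\nu)\,d\sigma.
\end{multline}
\end{lemma}

\begin{proof}
Fix a smooth convex function $f$ with $f=0$ on $(-\infty,1]$ and $f'=1$ on
$[2,\infty)$, and put $z=\varepsilon f(w/\varepsilon)$. The function $w$ is
continuous on $\overline U$, vanishes outside $\Reg$, and tends to $0$ at
infinity because $P$ is bounded. Hence $z$ is smooth and is supported in the
compact set $\{w\ge\varepsilon\}\subset\Reg$.

The outward normal of $U$ is $-\nu=\nabla u/|\nabla u|$, and
$A(-\nu)=(p-1)g^{p-2}F(\nu)N$. Green's identity for $z$ and $\eta(u)$, together
with \eqref{first}, therefore says that \eqref{G} holds with equality when $w$
is replaced by $z$.

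By convexity, $Lz\ge f'(w/\varepsilon)Lw\ge0$ on $\Reg$, and also
$-\eta''(u)z\ge0$. As $\varepsilon\to0$, we have $z\to w$ and
$f'(w/\varepsilon)\to1$ pointwise on $\Reg$. Since $\min_\Sigma w>0$, the
functions $z$ and $\nabla z$ converge to $w$ and $\nabla w$ uniformly on
$\Sigma$. Fatou's lemma gives \eqref{G}.
\end{proof}

\section{$L^p$ anisotropic Minkowski inequality}\label{s5}

\subsection{Proof of Theorem \ref{main}}
Let $0<\gamma<1$ and $c=p/(1+a)$. We apply Lemma \ref{green} with
\begin{equation}\label{eta}
\eta(t)=t^\gamma-t+ct\ge ct.
\end{equation}
Here $\eta(1)=c$, $\eta'(1)=\gamma-1+c$ and
$-\eta''(t)=\gamma(1-\gamma)t^{\gamma-2}$. By Lemma \ref{sub}, the bracket on
the right of \eqref{G} equals
\[
c\big((1+a)h-aP\big)-(\gamma-1+c)P=ph-(p-1+\gamma)P\le ph-(p-1)P.
\]
Multiplying \eqref{G} by $a^{p-1}$, we obtain
\[
\mathcal D+(1-\gamma)\kappa R^{n-p}\int P\,dm_\gamma
\le\int_\Sigma\big(phP^{p-1}-(p-1)P^p\big)F(\nu)\,d\sigma,
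\]
where $\mathcal D=\frac{ca^{p-1}}{p-1}\int_{\Reg}uLw\,dx\ge0$ does not depend on
$\gamma$. Young's inequality gives $phP^{p-1}-(p-1)P^p\le|h|^p$. Using Lemma
\ref{lower} with $\beta=1$ and letting $\gamma\to0$, we conclude that
\begin{equation}\label{final}
\mathcal D+\kappa R^{n-p-1}\le\int_\Sigma|h|^pF(\nu)\,d\sigma.
\end{equation}
Since $\Sigma\subset\partial\Omega$, this proves \eqref{mink}.

\medskip
\noindent\emph{The equality case.} For $\Omega=\W_r(x_0)$, the potential is
$u=(r/F^o(x-x_0))^{1/a}$ in $U$, and its energy is $a^{1-p}\kappa r^{n-p}$.
Thus $R=r$. Moreover $h=1/r$ and $|\partial\Omega|_F=\kappa r^{n-1}$, so
equality holds.

Conversely, suppose that equality holds in \eqref{mink}. By \eqref{final},
$\mathcal D=0$ and $H_F=0$ on $\partial\Omega\setminus\Sigma$. On any closed
hypersurface, $d\nu$ is definite at a point farthest from the origin, so
$H_F\ne0$ there. Hence $\partial\Omega=\Sigma$.

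Next, $\mathcal D=0$ forces $Lw=0$ on $\Reg$. By \eqref{Lw},
\begin{equation}\label{rigid}
k_1=\dots=k_{n-1}=ag>0,\qquad B\nabla g=0\qquad\text{on }\Sigma.
\end{equation}
The second condition says that $\nabla g$ is normal to $\Sigma$. So on a
component $\Sigma_0$ of $\Sigma$, the function $ag$ is a constant $1/r$, and
$d\nu_F=r^{-1}\mathrm{Id}$. Then $x-r\nu_F$ is a constant $x_0$ on $\Sigma_0$.
Since $F^o(\nu_F)=1$, the closed hypersurface $\Sigma_0$ is contained in, and
hence equal to, $\partial\W_r(x_0)$.

The sets $U$ and $\Omega$ are connected and lie on opposite sides of
$\Sigma_0$, and $U$ is unbounded. So $\Omega\subset\W_r(x_0)$, and
$\partial\Omega=\partial U$ does not meet $\W_r(x_0)$. Therefore
$\Omega=\W_r(x_0)$. \qed

\subsection{Proof of Theorem \ref{general}}
Put $\beta=\alpha-p+1\ge\frac{n-p}{n-1}$, and note that $\alpha>1$ because
$n\ge3$. We repeat the proof with $w_\beta=uP^\beta$ in place of $w$. Write
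$e_i=k_i-ag/u$. By \eqref{first},
\begin{equation}\label{NP}
(p-1)\ip N{\nabla P}=P\sum_ie_i.
\end{equation}
Since $Lu=0$, we have
$Lw_\beta=\beta P^{\beta-1}Lw+\beta(\beta-1)uP^{\beta-2}\ip{A\nabla P}{\nabla P}$.
Using \eqref{Lw}, \eqref{NP} and $B\nabla P=(P/g)B\nabla g$, this becomes
\[
Lw_\beta=\beta w_\beta g^{p-2}\Big[\sum_ie_i^2
+\frac{\beta-1}{p-1}\Big(\sum_ie_i\Big)^2
+(\alpha-1)\frac{\ip{B\nabla g}{\nabla g}}g\Big].
\]
The right side is nonnegative by the Cauchy-Schwarz inequality, as
$\frac{\beta-1}{p-1}\ge-\frac1{n-1}$. So Lemma \ref{green} holds for $w_\beta$,
with the same proof. On $\Sigma$, \eqref{NP} gives
\[
g^{-1}\ip N{\nabla w_\beta}=P^\beta+\beta(1+a)P^{\beta-1}(h-P).
\]
Take $c=\frac{\alpha}{\beta(1+a)}$ in \eqref{eta}. The bracket in \eqref{G} is
then $P^{\beta-1}\big(\alpha h-(\alpha-1+\gamma)P\big)$. Applying Lemma
\ref{lower} and letting $\gamma\to0$ as before, we get
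\begin{align*}
\frac{ca^{p-1}}{p-1}\int_{\Reg}uLw_\beta\,dx+\kappa R^{n-1-\alpha}
&\le\int_\Sigma\big(\alpha hP^{\alpha-1}-(\alpha-1)P^\alpha\big)F(\nu)\,d\sigma\\
&\le\int_\Sigma|h|^\alpha F(\nu)\,d\sigma.
\end{align*}
This proves the inequality, and Wulff balls again give equality.

If equality holds, then $\partial\Omega=\Sigma$ as before. Equality in Young's
inequality gives $h=P$ on $\Sigma$, that is, $\sum_ie_i=0$. Together with
$Lw_\beta=0$ this yields \eqref{rigid}, so $\Omega$ is a Wulff ball. \qed

\end{document}
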